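\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\1{{\mathbf 1}}
\def\e{\varepsilon}

\title{Optimal Oriented Matchings of Coin-Flips on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Label the sites of $\Z^d$ with independent fair zeros and ones. A matching of zeros to ones is oriented if each zero is sent to a site that is at least as large in every coordinate. Soo asked for the optimal tail of the matching distance among oriented translation-equivariant rules, and suggested that orientation might make no difference. We answer the question for every $d\ge2$. In the plane the optimal tail has order $r^{-1}(\log r)^{-1/4}$, which is strictly heavier than what unoriented rules achieve. For $d\geq3$ it is $2^{-(1+o(1))r^d}$.
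\end{abstract}
\maketitle

\section{Introduction}

Let $\gamma=(\gamma(x))_{x\in\Z^d}$ be independent fair $\{0,1\}$-valued random variables. We call a site a \textbf{zero} or a \textbf{one} according to its label, and we put $\theta^z\gamma(x)=\gamma(x-z)$. A \textbf{matching rule} is a measurable map $\Phi$ such that $\Phi(\gamma,\cdot)$ is almost surely an involution of $\Z^d$ that exchanges zeros and ones. It is \textbf{equivariant} if $\Phi(\theta^z\gamma,x+z)=\Phi(\gamma,x)+z$ for all $x,z$. Write $x\le y$ when $x_i\le y_i$ for all $i$. The rule is \textbf{oriented} if $x\le\Phi(\gamma,x)$ for every zero $x$. Let $\|\cdot\|$ be the $\ell^\infty$ norm, and let $Z=\|\Phi(\gamma,0)\|$.

Soo \cite[Open Problem 2]{Soo} asked how fast $\P(Z>r)$ can decay for an oriented equivariant rule. The next two theorems give the answer.

\begin{theorem}\label{plane}
Let $d=2$. There are constants $0<c,C<\infty$ with the following properties.
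\begin{enumerate}
\item[(i)] Some oriented equivariant matching rule satisfies
\[ \P(Z>r)\le \frac{C}{r(\log r)^{1/4}}\qquad\text{for all } r\ge2. \]
\item[(ii)] Every oriented equivariant matching rule satisfies
\[ \E\min(Z,r)\ge c(\log r)^{3/4}\qquad\text{for all } r\ge2. \]
In particular, no such rule has $\P(Z>r)=o\big(r^{-1}(\log r)^{-1/4}\big)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{space}
For every $d\ge3$, there is an oriented equivariant matching rule with
\[ \P(Z>r)\le 2^{-(1+o(1))r^d}\qquad\text{as } r\to\infty. \]
\end{theorem}

If $\{0,\dots,r\}^d$ consists of zeros, then $Z>r$ under any oriented rule. Thus $\P(Z>r)\ge2^{-(r+1)^d}$, and Theorem \ref{space} is optimal, including the constant in the exponent.

As far as we know, the best previous oriented bound in every dimension was $Cr^{-1/2}$. It is obtained by using Meshalkin's bracket matching \cite{Mesh} on each line parallel to an axis. Much more is known without orientation.

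\begin{theorem}[\cite{HP}, \cite{Tim09}]\label{old}
For $d=1,2$, every equivariant matching rule has $\E Z^{d/2}=\infty$, and some equivariant matching rule has $\P(Z>r)\le Cr^{-d/2}$.
\end{theorem}

For $d\ge3$, Tim\'ar \cite{Tim09} improved the polynomial bounds of \cite{Soo} to $C\exp(-cr^{d-2-\e})$. For two Poisson processes, the tail $C\exp(-cr^d)$ was obtained with extra randomness in \cite{HPPS}, and without it in \cite{Tim23}. None of these matchings is oriented.

Orientation costs nothing when $d=1$, and Soo suggested that the same might hold in general. This fails in the plane. The bound in Theorem \ref{old} is too weak to show the failure, but our construction also gives the following.

\begin{proposition}\label{unoriented}
For $d=2$, some equivariant matching rule satisfies $\P(Z>r)\le Cr^{-1}(\log r)^{-1/2}$ for all $r\ge2$.
\end{proposition}

The orthant can be replaced by other cones.

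\begin{corollary}
Let $\mathcal C\subset\R^d$ be a closed convex cone that has non-empty interior and contains no line. Replace orientation by the requirement that $\Phi(\gamma,x)-x\in\mathcal C$ for every zero $x$. Then Theorem \ref{plane} remains true, and for $d\ge3$ the optimal tail is $\exp(-\Theta(r^d))$.
\end{corollary}

\begin{proof}
A convex cone with non-empty interior contains a basis of $\Z^d$: complete a primitive interior vector to a basis, and add a large multiple of it to the other basis vectors. Apply this to $\mathcal C$ and to its dual cone. We obtain one automorphism of $\Z^d$ that takes the orthant into $\mathcal C$, and another that takes $\mathcal C$ into the orthant. Automorphisms preserve $\P$ and change distances by bounded factors.
\end{proof}

The exponent $3/4$ comes from the finite up-right matching problem, which was solved by Shor \cite{Shor}, Leighton and Shor \cite{LS}, and Rhee and Talagrand \cite{RT}. Those results count the points that are left unmatched in a square. We use them as inputs. Here every site must be matched, by one rule that is efficient on all scales.

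\subsection*{Outline of the Proof}
A contour in $\Z^d$ has as many bonds pointing out of it as into it. Hence the discrepancy that it encloses can be charged entirely to its forward side. For $d=2$, this gives non-negative flows on a doubly exponential sequence of scales. We spread each flow over jumps of many lengths and let the mass of the zeros follow these jumps. For $d\ge3$, we give each site a slowly varying range and verify Hall's condition, one cluster of contours at a time. In both cases the outcome is a fractional matching. Following Tim\'ar \cite{Tim23}, we round it using a theorem of Bowen, Kun and Sabok \cite{BKS}.

Dyadic decompositions in matching problems go back to \cite{AKT}, and flows were used to build equivariant matchings in \cite{MU}. Site-dependent ranges defined through connected sets appear in the work of Spinka and Yakir \cite{SY} on non-amenable graphs.

\subsection*{Outline of Paper}
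Section \ref{contours} collects facts about contours and walks. Section \ref{rounding} treats rounding. Theorem \ref{plane} and Proposition \ref{unoriented} are proved in Section \ref{secplane}, and Theorem \ref{space} is proved in Section \ref{secspace}. Some open problems follow.

\section{Contours and Walks}\label{contours}

From now on $d\ge2$. The constants $c,C$ depend only on $d$ and may change from line to line. Put $\xi(x)=1-2\gamma(x)$, so that $\xi=1$ on the zeros. For a function $h$ and a finite set $A$, write $h(A)=\sum_{x\in A}h(x)$. Let $S(x,r)=\{y\in\Z^d:\|y-x\|\le r\}$.

A \textbf{bond} is an ordered pair $b=(x,x+e_i)$, and $\nabla u(b)=u(x+e_i)-u(x)$. For a finite set $U$, let $\partial^+U$ be the set of bonds leaving $U$, let $\partial^-U$ be the set of bonds entering $U$, and let $\partial U$ be their union. The bonds of $\partial U$ with both ends in $Q$ form $\partial_QU$.

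Call two bonds of $\partial U$ adjacent if they lie on a common unit square. The resulting components are the \textbf{contours} of $U$. Walks are nearest-neighbour walks, and a \textbf{tour} of a set of bonds is a walk that visits all their endpoints. A contour $\Gamma$ has a tour of length at most $C|\Gamma|$ starting from any of its endpoints.

\begin{lemma}\label{half}
Let $\Gamma$ be a union of contours of a finite set $U$. There is a finitely supported $u:\Z^d\to\Z$ with $\nabla u=\nabla\1_U$ on $\Gamma$ and $\nabla u=0$ elsewhere. Exactly half of the bonds of $\Gamma$ belong to $\partial^+U$.
\end{lemma}

\begin{proof}
The restriction of $\nabla\1_U$ to $\Gamma$ has zero circulation around every unit square, so it is the gradient of some $u$. The complement of a large cube is connected, so we may take $u=0$ there. The sum of $\nabla u$ over all bonds then vanishes, which is the second claim.
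\end{proof}

If $Q$ is a cube of $\ell^d$ sites and $\bar u$ is the mean of $u$ on $Q$, then
\begin{equation}\label{poincare}
\sum_{x\in Q}|u(x)-\bar u|\le\ell\sum_{b\subset Q}|\nabla u(b)|.
\end{equation}
This follows by averaging in one coordinate at a time.

A \textbf{dyadic cube} is a set $\ell z+\{0,\dots,\ell-1\}^d$, where $z\in\Z^d$ and $\ell$ is a power of $2$. For such a cube $Q$ with $\ell\ge2$, let $\Delta_Qh$ be the function that vanishes off $Q$ and equals, on each of the $2^d$ children of $Q$, the mean of $h$ on that child minus the mean of $h$ on $Q$.

\begin{lemma}[Walks meet few rare sets]\label{walks}
Consider a family of sets of sites such that each site lies in at most $D$ of them. Suppose that each set is marked with probability at most $p$, and that pairwise disjoint sets are marked independently. Let $M\ge1$ and $k\geq1$. The probability that some walk from a given site, of length at most $kM$, meets $k$ pairwise disjoint marked sets is at most $(CDM^dp)^k$.
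\end{lemma}

\begin{proof}
List in order the sites at which the walk first meets the $k$ sets. Their increments form a vector in $\Z^{dk}$ of $\ell^1$ norm at most $kM$. The number of such vectors is at most
\[ e^k\Big(\sum_{n\in\Z}e^{-|n|/M}\Big)^{dk}\le e^k(3M)^{dk}. \]
Given the sites, there are at most $D^k$ choices of disjoint sets. Each choice is entirely marked with probability at most $p^k$.
\end{proof}

\section{Mass Transport and Rounding}\label{rounding}

A random object is \textbf{equivariant} if it is a measurable function of $\gamma$ that commutes with translations. The mass transport principle \cite[Section 4]{Soo} says that $\E\sum_yT(0,y)=\E\sum_xT(x,0)$ for every equivariant $T\ge0$.

A \textbf{fractional matching} of a graph is a non-negative function on its edges that sums to $1$ at every vertex. An infinite, connected, locally finite graph has \textbf{one end} if the removal of any finite set leaves exactly one infinite component.

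\begin{theorem}[{\cite[Lemma 2.3 and Theorem 1.1]{BKS}}]\label{bks}
Let $G$ be an equivariant locally finite graph on $\Z^d$ whose edges join zeros to ones.
\begin{enumerate}
\item[(i)] Let $\delta\ge0$ be an equivariant function on the edges. If $G$ almost surely has a fractional matching $f\ge\delta$, then it has an equivariant one with $f\geq\delta$.
\item[(ii)] Suppose that every infinite component of $G$ has one end, and that $G$ has an equivariant fractional matching that is positive on every edge. Then $G$ contains an equivariant perfect matching.
\end{enumerate}
\end{theorem}

These results are stated in \cite{BKS} for hyperfinite graphings. They apply here because $\Z^d$ is amenable and acts essentially freely on the coin-flips. A finite component in (ii) has a perfect matching by Hall's theorem, and we choose the lexicographically first one.

A \textbf{transport} is an equivariant $T\ge0$ such that $\sum_yT(x,y)=1+\xi(x)$ for all $x$ and $\sum_xT(x,y)=1$ for all $y$. It is oriented if $T(x,y)=0$ unless $x\le y$. Theorem \ref{bks} only controls the support of the matching, so we first thin out the support of a transport. We use extreme points, as in \cite{BKS}, but we keep the law of the displacement fixed.

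\begin{lemma}\label{thin}
For every transport $T$, there is a transport $T'$ with values in $\{0,\frac12,1\}$ such that $\P(T'(0,y)>0)\le2\,\E T(0,y)$ for all $y$.
\end{lemma}

\begin{proof}
Consider the transports $T_1$ with $\E T_1(0,y)=\E T(0,y)$ for all $y$. Given these expectations, the marginal conditions are equivalent to upper bounds on finite partial sums. Hence these transports form a compact convex set, when each $T_1(0,y)\in L^\infty(\P)$ carries the weak$^*$ topology. Let $T_1$ be an extreme point. Form a bipartite graph on two copies of $\Z^d$, whose edges are the pairs with $0<T_1(x,y)<1$.

We claim that this graph is a forest. If not, there are a fixed cycle, a number $\e>0$, and an event of positive probability on which $T_1\in[\e,1-\e]$ along that cycle. Since the action is essentially free, we may shrink the event so that the translates of the cycle for which it occurs are disjoint. Split the event into two parts of equal probability. On the first part, alternately add and subtract $\e$ around the cycle. On the second, use the opposite signs. Do the same at all translates. Both this perturbation and its negative preserve the marginals and the expectations, which contradicts extremality.

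Let $p_1,p_2$ be the probabilities that the two copies of the origin are not isolated. The two copies have the same expected degree $D$, by mass transport. Counting the edges of the forest in a large cube gives $D\le p_1+p_2$. Since the marginals are integers, no vertex has degree one, and so $D\ge2\max(p_1,p_2)$. It follows that every non-isolated vertex has degree two, with values $t$ and $1-t$ on its edges. Round all values other than $\frac12$ to the nearest integer. This gives a transport $T'$, which is positive only where $T_1\ge\frac12$.
\end{proof}

\begin{proposition}\label{round}
Let $d=2$ and let $T$ be a transport. There is an equivariant matching rule, oriented if $T$ is, such that
\[ \P(Z>2r+1)\le C\sum_{\|y\|>r}\E T(0,y)\qquad\text{for all } r\ge0. \]
\end{proposition}

\begin{proof}
Take $T'$ from Lemma \ref{thin}. Let $T''(v,y)$ be $T'(-y,-v)$ evaluated at the configuration $x\mapsto1-\gamma(-x)$. Then $T''$ is equivariant, $\sum_yT''(v,y)=1$, and $\sum_vT''(v,y)=1-\xi(y)$. If $T$ is oriented, then both $T'$ and $T''$ move mass only forward. The function
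\[ f(x,y)=\frac16\sum_v\ \sum_{z\in\{0,e_1,e_2\}}T'(x,v)\,T''(v+z,y) \]
is a fractional matching of zeros to ones. Its support $G$ has bounded degree.

Let $W_v$ consist of the zeros $x$ with $T'(x,v)>0$ and the ones $y$ with $T''(v,y)>0$. These sets are finite and non-empty, and each site lies in between one and four of them. Each $W_v$ is connected in $G$, and so is each $W_v\cup W_{v+e_i}$. Since $\Z^2$ is connected and has one end, the same holds for $G$. Theorem \ref{bks}(ii) gives a matching contained in $G$.

An edge of $G$ longer than $2r+1$ uses a pair longer than $r$ from the support of $T'$ or $T''$. Each such pair is used by boundedly many edges. The bound now follows from Lemma \ref{thin} and mass transport.
\end{proof}

\section{Proof of Theorem \ref{plane}}\label{secplane}

In this section $d=2$. The \textbf{divergence} of a function $g$ on ordered pairs of sites is $x\mapsto\sum_y(g(x,y)-g(y,x))$. We fix $p=25$ and write $\|\cdot\|_p$ for the norm of $L^p(\P)$.

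\subsection{Forward Flows}

We use the following form of the Leighton--Shor bound.

\begin{theorem}[{\cite[Theorem 1.6]{DW}}]\label{dw}
Let $(\eta(x))_{x\in\Z^2}$ be independent standard normal variables. For $N\ge3$,
\[ \E\max_A\frac{\eta(A)}{|\partial A|}\le C(\log N)^{3/4}, \]
where $A$ ranges over the connected subsets of $S(0,N)$ that contain $0$.
\end{theorem}

For $m\ge0$, let $L_m=2^{2^m-1}$. An \textbf{$m$-block} is a dyadic square of side $L_m$. Let $\xi_m(x)$ be the mean of $\xi$ on the $m$-block containing $x$. Then $\xi_0=\xi$, and $\xi_m(x)\to0$ almost surely.

Fix $m$ and regard the $m$-blocks as the sites of a new copy of $\Z^2$. The $(m+1)$-blocks become squares $B$ of side $N=2^{2^m}$. On this lattice put
\[ \zeta=L_m\xi_m,\qquad h=L_m(\xi_m-\xi_{m+1}). \]
On each $B$, the function $h$ is $\zeta$ minus its mean. Also $|h|\le2L_m=N$. Let
\[ D_B=\max_{\emptyset\ne A\subsetneq B}\frac{|h(A)|}{|\partial_BA|}, \]
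and note that $D_B\le N^3$.

\begin{lemma}\label{disc}
There is a constant $C_1$ such that, for $m\ge1$ and $\lambda=C_1(\log N)^{3/4}$, we have $\P(D_B>\lambda)\le C\exp(-(\log N)^{3/2})$.
\end{lemma}

\begin{proof}
Let $Y(\eta)=\max_{\emptyset\ne A\subset B}|\eta(A)|/|\partial A|$. The maximum is attained on a connected set. The function $Y$ is convex, and it is $1$-Lipschitz because $|A|\le|\partial A|^2$. Theorem \ref{dw}, Gaussian concentration, and a union bound give
\[ \P\big(Y(\eta)>C(\log N)^{3/4}+t\big)\le2N^2e^{-t^2/2}. \]
Thus, for a large constant $C'$,
\begin{equation}\label{convex}
\E\big(Y(\eta)-C'(\log N)^{3/4}\big)_+\le C\exp(-(\log N)^{3/2}).
\end{equation}
Realize the $\xi(x)$ as the signs of independent standard normal variables, and let $\eta$ consist of the normalized block sums of those variables. Then $\zeta=\sqrt{\pi/2}\,\E(\eta\mid\xi)$. By Jensen's inequality, \eqref{convex} also holds for $\zeta$, with larger constants. By Markov's inequality, it remains to show that $D_B\le7Y(\zeta)$.

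Let $v=\1_A-(|A|/|B|)\1_B$. Separating the positive and negative parts of $v$ gives
\[ |h(A)|=\Big|\sum_z\zeta(z)v(z)\Big|\le Y(\zeta)\sum_b|\nabla v(b)|. \]
The bonds inside $B$ contribute $|\partial_BA|$ to the last sum. At either end of a row or column of $B$, the value of $|v|$ is at most the mean of $|v|$ along that line plus the variation of $v$ along it. So the other bonds contribute at most $4N^{-1}\sum_B|v|+2|\partial_BA|$. By \eqref{poincare}, this is at most $6|\partial_BA|$.
\end{proof}

\begin{proposition}\label{flow}
There is a function $F_m\ge0$ on the bonds of the lattice of $m$-blocks, measurable in $\gamma$, that has divergence $h$ and satisfies $\|F_m(b)\|_p\le C2^{3m/4}$ for every bond $b$.
\end{proposition}

\begin{proof}
Put $D(b)=D_B$ if $b$ lies inside $B$, and $D(b)=0$ if $b$ joins two different squares. Define the capacity
\[ \kappa(b)=\sup_{\Gamma\ni b}\frac{2D(\Gamma)}{|\Gamma|}, \]
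where $\Gamma$ ranges over all contours of finite sets. For finite $U$ we have $|h(U)|\le D(\partial U)$. Applying Lemma \ref{half} to each contour of $U$ gives
\[ |h(U)|\le\min\{\kappa(\partial^+U),\,\kappa(\partial^-U)\}. \]
Contract the complement of a large square to a single vertex. These inequalities are then the cut conditions of the max-flow min-cut theorem, so there is a flow $0\le F\le\kappa$ with divergence $h$ in the square. By compactness there is such a flow on the whole lattice. For measurability, let $F_m$ be the lexicographically least one.

Always $\kappa\le2N^3$, so we may assume that $m$ is large. Mark $B$ if $D_B>\lambda$. A marked square contributes at most $2N^5$ to any $D(\Gamma)$. If $\kappa(b)>2\lambda+2$, then some contour $\Gamma\ni b$ therefore meets $k\ge1$ marked squares, where $|\Gamma|\le2kN^5$. By Lemmas \ref{walks} and \ref{disc}, this has probability at most
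\[ \sum_{k\ge1}\big(CN^{10}e^{-(\log N)^{3/2}}\big)^k\le N^{-3p}. \]
Hence $\|\kappa(b)\|_p\le2\lambda+4\le C2^{3m/4}$.
\end{proof}

\subsection{Jumps of Many Lengths}

Let $\psi_a(s)=(s+2)^{-1}(\log(s+2))^{-a}$. For $g\ge0$, put $g_s(x)=\sum_{\|y-x\|>s}g(x,y)$.

\begin{lemma}\label{jumps}
There is an equivariant $g\ge0$, supported on pairs of distinct sites $x\le y$, that has divergence $\xi$ and satisfies $\|g_s(0)\|_p\le C\psi_{1/4}(s)$ for all $s\ge0$.
\end{lemma}

\begin{proof}
For each site $x$ of the $m$-block $z$, give the jump $(x,x+L_me_i)$ the weight $F_m(z,z+e_i)/L_m$. These weights have divergence $\xi_m-\xi_{m+1}$.

Let $J_0=\{0\}$, and let $J_m=\{2^{m-1},\dots,2^m-1\}$ for $m\ge1$. These sets partition the non-negative integers, and $2^j$ divides $L_m$ for $j\in J_m$. Split each weight into equal parts indexed by $J_m$. Replace the jump carrying part $j$ by $L_m2^{-j}$ consecutive jumps of length $2^j$. The divergence does not change.

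The resulting weight $g(x,x+2^je_i)$ is a sum of $L_m2^{-j}$ terms of the form $F_m(b)/(L_m|J_m|)$. Thus
\begin{equation}\label{jumpbound}
\|g(x,x+2^je_i)\|_p\le C2^{-j}\,\frac{2^{3m/4}}{|J_m|}\le C2^{-j}(1+j)^{-1/4}.
\end{equation}
Doing this for all $m$ gives weights that are almost surely summable at each site. Their divergence is $\sum_m(\xi_m-\xi_{m+1})=\xi$.

Finally, average $g(\theta^z\gamma;x+z,y+z)$ over $z\in S(0,n)$. Pass to a weak limit in $L^p$ along a subsequence, for all pairs $(x,y)$ at once. The limit is equivariant and non-negative, and it satisfies \eqref{jumpbound}. It has divergence $\xi$ because the bounds \eqref{jumpbound} are summable.
\end{proof}

\begin{lemma}\label{chain}
Let $0\le a\le1$. Suppose that $g\ge0$ is equivariant, vanishes on the diagonal, has divergence $\xi$, and satisfies $\|g_s(0)\|_p\le C\psi_a(s)$ for all $s\ge0$. Then there is a transport $T$ with
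\[ \sum_{\|y\|>r}\E T(0,y)\le C'\psi_a(r)\qquad\text{for all } r\ge0. \]
It is oriented if $g$ is supported on pairs $x\le y$.
\end{lemma}

\begin{proof}
Put
\[ M(x)=1+\sum_yg(x,y)=1+\xi(x)+\sum_yg(y,x). \]
Start mass $1+\xi(x)$ at each site $x$, and move it by the following Markov chain. From $x$, the chain jumps to $y$ with probability $g(x,y)/M(x)$, and it stops with probability $1/M(x)$. Let $\mu_n(y)$ be the mass that is at $y$ after its $n$th jump. Induction on the number of terms gives $\sum_{n\geq0}\mu_n\le M$.

Let $\mathbf P$ be the joint law of $\gamma$ and the chain $(X_n)$ started at $0$, weighted by $1+\xi(0)$. Let $\tau$ be the number of jumps. By mass transport, every equivariant $f\ge0$ satisfies
\begin{equation}\label{occupation}
\sum_{n\geq0}\mathbf E\big(f(X_n);\tau\ge n\big)\le\E\big(M(0)f(0)\big).
\end{equation}
Distinguishing whether or not the chain visits a site with $M>\sqrt n$, we obtain
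\[ \mathbf P(\tau\ge n)\le(1-n^{-1/2})^n+\E\big(M(0);M(0)>\sqrt n\big)\le C(n+1)^{-12} \]
for $n\geq1$. In particular, all the mass stops.

Let $T(x,y)$ be the mass from $x$ that stops at $y$. Then $\sum_xT(x,y)=\sum_n\mu_n(y)/M(y)\le1$, and equality holds by mass transport. So $T$ is a transport.

Let $s_n=r/(2(n+1)^2)$. If $\|X_\tau\|>r$, then for some $n<\tau$ the jump from $X_n$ is longer than $s_n$. By the Cauchy--Schwarz inequality and \eqref{occupation},
\begin{align*}
\mathbf P(\|X_\tau\|>r)&\le\sum_{n\ge0}\mathbf E\big(g_{s_n}(X_n);\tau\ge n\big)\\
&\le\sum_{n\ge0}\big(\E M(0)g_{s_n}(0)^2\big)^{1/2}\,\mathbf P(\tau\ge n)^{1/2}
\le C\sum_{n\ge0}\frac{\psi_a(s_n)}{(n+1)^{6}}.
\end{align*}
The lemma follows because $\psi_a(s_n)\le C(n+1)^4\psi_a(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}(i)]
Combine Lemmas \ref{jumps} and \ref{chain} with Proposition \ref{round}.
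\end{proof}

\begin{proof}[Proof of Proposition \ref{unoriented}]
We replace $F_m$ by a signed flow. On the lattice of $m$-blocks, $h=\sum_Q\Delta_Q\zeta$, where $Q$ ranges over the dyadic squares of sides $\ell=2,4,\dots,N$. Translating mass between adjacent children of $Q$ gives a flow inside $Q$ with divergence $\Delta_Q\zeta$. On each bond, this flow is a linear combination of the four values of $\Delta_Q\zeta$, with coefficients bounded by $\ell$. It therefore has bounded variance. Flows belonging to different squares are uncorrelated.

The sum $F_m$ of these flows is linear in $\xi$ and has variance at most $C\log N$ on each bond. Khintchine's inequality gives $\|F_m(b)\|_p\le C2^{m/2}$. The proof of Lemma \ref{jumps} now yields signed weights that satisfy \eqref{jumpbound} with $1/2$ in place of $1/4$. Reverse the jumps that have negative weight, and apply Lemma \ref{chain} and Proposition \ref{round}.
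\end{proof}

\subsection{The Lower Bound}

\begin{theorem}[\cite{Shor}; see also \cite{RT}]\label{shor}
Give independent fair signs to $k\ge2$ independent uniform points in the unit square. Match as many plus points as possible to minus points lying above and to the right of them. The expected number of unmatched plus points is at least $c\sqrt k(\log k)^{3/4}$.
\end{theorem}

A subset $U$ of a square is an \textbf{up-set} if $x\in U$ implies $y\in U$ for all $y\ge x$ in the square. By Hall's theorem, the number in Theorem \ref{shor} is the largest sum of signs over an up-set.

\begin{proof}[Proof of Theorem \ref{plane}(ii)]
Let $a_N$ be the expected maximum of $\eta(U)$ over the up-sets of $\{1,\dots,N\}^2$, where $\eta$ is as in Theorem \ref{dw}. Apply Theorem \ref{shor} with $k=\lceil N^2\log N\rceil$, and divide the unit square into $N^2$ equal cells. The largest number $\nu$ of points in a cell satisfies $\E\nu\le C\log N$.

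An up-set splits at most one cell on each diagonal. Restricting to unions of cells therefore costs at most $2N\nu$. Condition on the positions of the points. By Jensen's inequality, the expected maximum does not decrease if we replace the signs by centred normal variables of variance $\pi/2$, and then raise the variance of each cell sum to $\pi\nu/2$. Hence
\[ cN(\log N)^{5/4}\le CN\log N+C\sqrt{\log N}\,a_N, \]
and so $a_N\ge cN(\log N)^{3/4}$ for large $N$.

Now let $n=N^2$, and divide $\Lambda=\{1,\dots,n\}^2$ into $N^2$ squares of side $N$. By the $L^1$ form of the Berry--Esseen theorem \cite{Ess}, the sum of $\xi$ over each square can be coupled with $N$ times a standard normal variable so that the expected error is bounded. Thus, for large $N$,
\[ \E\max_U\xi(U)\ge Na_N-CN^2\ge cn(\log n)^{3/4}, \]
where $U$ ranges over the up-sets of $\Lambda$.

Under an oriented rule, a zero of $U$ is matched either inside $U$ or outside $\Lambda$. So $\xi(U)$ is at most the number of sites of $\Lambda$ that are matched outside $\Lambda$. At most $4n$ sites of $\Lambda$ lie at any given distance from its complement. Therefore
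\[ cn(\log n)^{3/4}\le4n\sum_{j=1}^n\P(Z\ge j)=4n\,\E\min(Z,n). \]
The claim for all $r\geq2$ follows by monotonicity and the fact that $Z\ge1$.
\end{proof}

This proof also applies to translation-invariant matchings that use extra randomness.

\section{Proof of Theorem \ref{space}}\label{secspace}

In this section $d\ge3$. Let $K_r=\{0,\dots,r\}^d$. Write $n_0(A)$ and $n_1(A)$ for the numbers of zeros and ones in $A$.

\subsection{Islands and Holes}

A function $R:\Z^d\to\{10,11,\dots\}$ is \textbf{slowly varying} if
\begin{equation}\label{slow}
|R(x)-R(y)|\le1\quad\text{whenever }\|x-y\|\le10R(x).
\end{equation}
Fix such a function. For a bond $b=(v,v+e_i)$, put $R(b)=R(v)$ and $S_b=S(v,2R(v))$. A \textbf{cluster} of a finite set $U$ is a connected component $W$ of $\bigcup_{b\in\partial U}S_b$.

Let $\Gamma_W=\partial_WU$. These sets partition $\partial U$, and each is a union of contours. The \textbf{weight} of a union of contours $\Gamma$ is
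\[ w(\Gamma)=2\sum_{b\in\Gamma\cap\partial^+U}R(b). \]
By Lemma \ref{half},
\begin{equation}\label{weight}
w(\Gamma)\ge|\Gamma|\min_{b\in\Gamma}R(b).
\end{equation}

\begin{lemma}\label{clusters}
There is a constant $C_0\ge1$, depending only on $d$, such that each $\Gamma_W$ has a tour of length at most $C_0w(\Gamma_W)$ from any of its endpoints. Moreover, there are finite sets $I_W$ and signs $\sigma_W$ with
\[ \partial I_W=\Gamma_W,\qquad \1_U=\sum_W\sigma_W\1_{I_W}. \]
If $\sigma_W=1$ (an \textbf{island}), then $W\cap U=W\cap I_W$. If $\sigma_W=-1$ (a \textbf{hole}), then $W\cap U=W\setminus I_W$.
\end{lemma}

\begin{proof}
By \eqref{slow} and \eqref{weight}, a single contour $\Gamma$ satisfies $|\Gamma|+\max_\Gamma R\le Cw(\Gamma)$. Link two contours $\Gamma,\Gamma'$ if they contain bonds $b,b'$ whose cubes $S_b,S_{b'}$ meet or touch. In that case $|R(b)-R(b')|\le1$, so the two bonds are within distance $C\min(w(\Gamma),w(\Gamma'))$. Choose a rooted spanning tree of the contours in $W$, and charge each link to its end farther from the root. Traversing this tree gives the tour.

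Let $u$ be the function that Lemma \ref{half} assigns to $\Gamma_W$. Then $u-\1_U$ is constant on $W$. Every site is joined to $W$ by a walk that avoids the bonds of $\Gamma_W$. Hence $u$ takes exactly two values, which are consecutive integers, and one of them is $0$. Thus $u=\sigma_W\1_{I_W}$, with the stated description on $W$. The sum of these functions has finite support and the same gradient as $\1_U$, so it equals $\1_U$.
\end{proof}

\subsection{Good Sites}

The sharp constant in Theorem \ref{space} comes from the next lemma.

\begin{lemma}\label{chernoff}
For every finite non-empty $A$ and every integer $r\ge1$,
\[ \P\big(n_1(A+K_r)\le n_0(A)\big)\le2^{-r^d}. \]
\end{lemma}

\begin{proof}
Write $|A|=s^2r^d$ with $s>0$, and let $A'=(A+K_r)\setminus A$. Apply the Brunn--Minkowski inequality to $A+[0,1]^d$ and $[0,r]^d$. Since $d\ge3$, it gives
\[ r^{-d}|A'|\ge(1+s^{2/d})^d-s^2\ge1+ds^{2/d}+ds^{2-2/d}\ge1+6s. \]
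The event in question is $2n_1(A)+n_1(A')\le|A|$. For $0<q<1$, Markov's inequality bounds its probability by
\[ \Big(\frac{1+q^2}{2q}\Big)^{|A|}\Big(\frac{1+q}2\Big)^{|A'|}. \]
Take $q=s/(1+s)$. The logarithm of this bound, divided by $r^d$, is at most
\[ s^2\log\Big(1+\frac1{2s(1+s)}\Big)-(1+6s)\log\Big(1+\frac1{1+2s}\Big). \]
Use $\log(1+t)\le t$ in the first term. In the second, use $\log(1+t)\ge t\log2$ for $0\le t\le1$. We obtain the upper bound
\[ \frac s{2(1+s)}-\log2-\frac{4s\log2}{1+2s}\le-\log2. \qedhere \]
\end{proof}

Fix an integer $r$. Put $I^\circ=\{v:v+K_r\subset I\}$. A \textbf{segment} consists of $r$ consecutive sites on a line parallel to an axis. It is \textbf{poor} if it contains fewer than $r/4$ zeros. A site $x$ is \textbf{$r$-good} if the following conditions hold, both for $\gamma$ and for the reflected configuration $y\mapsto1-\gamma(2x-y)$.

\begin{enumerate}
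\item[(G1)] Every non-empty $I\subset S(x,r^{d+1})$ with $|\partial I|\le r^{d-1/2}$ satisfies $n_0(I-K_r)>n_1(I)$. If $I^\circ\ne\emptyset$, it also satisfies $n_1(I)>n_0(I^\circ)$.
\item[(G2)] For all $w\ge r^{d+1/2}$, if $I$ is finite, $|\partial I|\le w/r$, and $\partial I$ has a tour from $x$ of length at most $C_0w$, then $|\xi(I)|\le w/(64d)$.
\item[(G3)] For all $w\ge r^{d+1/2}$, no walk from $x$ of length at most $2C_0w$ meets more than $w/(8dr)$ pairwise disjoint poor segments.
\end{enumerate}

Condition (G2) is related to the contour estimates for the random field Ising model in \cite{FFS}.

\begin{lemma}\label{good}
As $r\to\infty$, we have $\P(0\text{ is not $r$-good})\le2^{-(1+o(1))r^d}$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $\gamma$ itself.

A finite set is determined by its boundary, so (G1) involves at most $\exp(Cr^{d-1/2}\log r)$ sets. Each of its inequalities fails with probability at most $2^{-r^d}$, by Lemma \ref{chernoff} and its reflected version.

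A segment is poor with probability at most $e^{-r/8}$. Apply Lemma \ref{walks} with $D=dr$ and $M=16dC_0r$. It shows that (G3) fails with probability at most
\[ \sum_{k\ge r^{d-1/2}/(8d)}\big(Cr^{d+1}e^{-r/8}\big)^k\le\exp(-cr^{d+1/2}) \]
for large $r$.

For (G2), use the almost sure identity $\xi=\sum_Q\Delta_Q\xi$. For a dyadic cube $Q$ of side $\ell$, let $a_Q=\max|\Delta_Q\xi|\le2$. By \eqref{poincare},
\[ |(\Delta_Q\xi)(I)|\le\min\{\ell a_Q|\partial_QI|,\ 2\ell^d\}. \]
Mark $Q$ if $\ell\ge\e r$ and $a_Q>(\e r/\ell)^{5/4}$. For a sufficiently small $\e=\e(d)$, the unmarked cubes contribute to $|\xi(I)|$ at most
\[ |\partial I|\Big(\sum_{\ell<\e r}2\ell+\sum_{\ell\ge\e r}\e r(\e r/\ell)^{1/4}\Big)\le C\e w\le\frac w{128d}. \]
Here and below, $\ell$ runs over the powers of $2$.

Suppose that, for every $\ell\ge\e r$, the tour meets at most $w\ell^{-d-1/4}$ marked cubes of side $\ell$. Then the marked cubes contribute at most $2w\sum_{\ell\ge\e r}\ell^{-1/4}$, which is less than $w/(128d)$ for large $r$.

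So if (G2) fails, there are $\ell=tr$ with $t\ge\e$, and an integer
\[ k\ge k_\ell:=\max\{1,\,r^{1/4}t^{-d-1/4}\}, \]
such that a walk from $0$ of length at most $C_0k\ell^{d+1/4}$ meets $k$ marked cubes of side $\ell$. By Hoeffding's inequality and $d\ge3$, such a cube is marked with probability at most
\[ C\exp(-cr^dt^{d-5/2})\le C\exp(-c'r^dt^{1/2}). \]
By Lemma \ref{walks}, for large $r$ the probability that (G2) fails is at most
\[ \sum_{\ell\ge\e r}2\exp(-ck_\ell r^dt^{1/2}). \]
We have $k_\ell t^{1/4}=\max\{t^{1/4},r^{1/4}t^{-d}\}\ge r^{1/(16d+4)}$. Hence the sum is $o(2^{-r^d})$.
\end{proof}

Let $m=m(d)$ be a large integer, to be chosen in Lemma \ref{ends}. Let $r_0$ be large in terms of $d$ and $m$. Define $R_0(x)$ to be the least integer $r\ge r_0$ such that $x$ is $s$-good for all integers $s\ge r-5m$. Put
\[ \rho(x)^3=\sup_y\big(R_0(y)^3-\|x-y\|\big),\qquad R(x)=\lceil\rho(x)\rceil. \]
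The function $R$ is equivariant, and $R\ge R_0$. By Lemma \ref{good}, for integers $r\to\infty$,
\begin{equation}\label{tail}
\P(R(0)>r)\le\sum_{s>r}(2s^3+1)^d\,\P(R_0(0)=s)\le2^{-(1+o(1))r^d}.
\end{equation}
Since $\rho^3$ is $1$-Lipschitz, $|\rho(x)-\rho(y)|\le\|x-y\|/\rho(x)^2$. Thus $R$ is slowly varying.

\subsection{Hall's Condition}

Let $K(x)=x+K_{R(x)}$ if $x$ is a zero, and $K(x)=x-K_{R(x)}$ if $x$ is a one.

\begin{proposition}\label{hall}
Let $A$ be a finite set of zeros, and let $U=\bigcup_{x\in A}K(x)$. Then
\[ n_1(U)-|A|\ge\sum_{b\in\partial U}R(b)^{-d}. \]
\end{proposition}

\begin{proof}
Put $V=U\setminus A$, so that $n_1(U)-|A|=n_0(V)-\xi(U)$. Fix a cluster $W$, and write $\Gamma,I,\sigma$ for the objects in Lemma \ref{clusters}. Since clusters are disjoint, it suffices to prove that
\begin{equation}\label{surplus}
n_0(V\cap W)-\sigma\xi(I)\ge\sum_{b\in\Gamma}R(b)^{-d}.
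\end{equation}
Let $b_0\in\Gamma$ minimize $R$, and let $x_0$ be its initial site. Put $r=R(x_0)-1$ and $w=w(\Gamma)$. Then $x_0$ is $r$-good, and $|\Gamma|\le w/r$ by \eqref{weight}.

\emph{Light clusters: $w\le r^{d+1/2}$.} Here $|\partial I|\le r^{d-1/2}$ and $I\subset S(x_0,C_0w)\subset S(x_0,r^{d+1})$, so (G1) applies to $I$. The right side of \eqref{surplus} is at most $1$. It is therefore enough to show that the left side is positive.

Suppose that $v+K_r$ contains a bond $b\in\Gamma$. Then $v\in S_b\subset W$. Also $R(v)\ge r$ by \eqref{slow}, while $v+K_r\not\subset U$. Hence $v\notin A$.

For a hole, this observation applies to every $v\in(I-K_r)\setminus I$. Such a site lies in $W\setminus I\subset U$, and therefore in $V\cap W$. So the left side of \eqref{surplus} is at least $n_0(I-K_r)-n_1(I)$, which is positive.

For an island, it applies to every $v\in I\setminus I^\circ$, and again $v\in V\cap W$. So the left side of \eqref{surplus} is at least $n_1(I)-n_0(I^\circ)$. This is positive provided that $I^\circ\ne\emptyset$. To check this, choose $x\in A$ such that $K(x)$ contains an endpoint of $b_0$. By \eqref{slow}, we have $R(x)\ge r$ and $K(x)\subset U\cap S_{b_0}\subset I$. Thus $x\in I^\circ$.

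\emph{Heavy clusters: $w>r^{d+1/2}$.} Let $b=(v,v+e_i)\in\Gamma\cap\partial^+U$. Then $v$ lies on the forward $i$th face of $K(x)$, for some $x\in A$. By \eqref{slow}, the sites
\[ v-te_i,\qquad 0\le t\le R(b)-2, \]
lie in $K(x)\cap W$. None of them belongs to $A$, since its cube would then contain $v+e_i\notin U$. These runs of sites therefore lie in $V\cap W$. Runs belonging to different bonds of the same direction are disjoint, since each lies in $U$ and ends at an exit from $U$.

The run of $b$ contains $\lfloor(R(b)-1)/r\rfloor\ge R(b)/(2r)$ disjoint segments. Choosing the best direction, we find at least $w/(4dr)$ disjoint segments in $V\cap W$. Adding the runs to a tour of $\Gamma$ gives a walk from $x_0$, of length at most $2C_0w$, that meets them all.

By (G3), at least $w/(8dr)$ of these segments are not poor, so $n_0(V\cap W)\ge w/(32d)$. By (G2), the left side of \eqref{surplus} is at least $w/(64d)\ge|\Gamma|$.
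\end{proof}

Define two graphs. A zero $x$ and a one $y$ are adjacent in $G$ if $y\in K(x)$ or $x\in K(y)$. They are adjacent in $H$ if both conditions hold. In either case $x\le y$. By \eqref{slow}, every edge of $G$ at a site $x$ has length at most $R(x)+1$. Put
\[ \delta(x,y)=\max(R(x),R(y))^{-4d} \]
on the edges of $H$, and $\delta=0$ on the other edges of $G$.

\begin{lemma}\label{fractional}
Almost surely, $G$ has a fractional matching $f\ge\delta$.
\end{lemma}

\begin{proof}
Let $\delta(x)=\sum_y\delta(x,y)$, which is less than $1$. We need non-negative edge weights with sum $1-\delta(x)$ at each $x$. By the weighted form of Hall's theorem and compactness, it suffices to show that
\[ \sum_{x\in A}(1-\delta(x))\le\sum_{y\text{ adjacent to }A}(1-\delta(y)) \]
for all finite sets $A$ of zeros and all finite sets $A$ of ones. By reflection, we may assume that $A$ consists of zeros.

Let $U=\bigcup_{x\in A}K(x)$. We prove the stronger inequality in which $y$ ranges only over the ones of $U$. For this purpose we may enlarge $A$ to contain every zero $x$ with $K(x)\subset U$. It then suffices to show that the edges of $H$ from zeros $x\notin A$ to ones of $U$ have total $\delta$-weight at most $n_1(U)-|A|$.

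For such an edge, $K(x)$ meets both $U$ and its complement, so it contains a bond $b\in\partial U$. By \eqref{slow}, the edges associated with a given $b$ have total weight at most
\[ (R(b)+2)^{2d}(R(b)-1)^{-4d}\le R(b)^{-d}. \]
Now apply Proposition \ref{hall}.
\end{proof}

\subsection{One End}

\begin{lemma}\label{ends}
If $m$ is large enough, then almost surely, for every graph $G'$ with $H\subset G'\subset G$, each infinite component of $G'$ has one end.
\end{lemma}

\begin{proof}
Let $x,x'$ be zeros within distance $4m$ of each other. Let $v$ be their coordinatewise maximum, and put $s=R(x)-5m$. Since $x$ is $s$-good, (G1) applied to $I=v+K_s$ shows that this cube contains a one. By \eqref{slow}, that one is an $H$-neighbour of both $x$ and $x'$. Likewise, two ones within distance $4m$ have a common $H$-neighbour.

A \textbf{domino} is a zero at $z$ together with a one at $z+e_1$. Every domino is an edge of $H$. Call $v$ \textbf{rich} if every translate of $K_m$ inside $S(v,2m)$ contains a domino. If $v$ is rich, then any two sites of $S(v,2m)$ are within $H$-distance $5$.

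Suppose that $v$ is rich and $v\in K(x)$. Then $S(v,2m)\cap K(x)\cap S(x,R(x)-1)$ contains a translate of $K_m$, and hence an $H$-neighbour of $x$. So $x$ and $v$ are within $H$-distance $6$.

Tile $\Z^d$ by cubes of side $\lfloor m/2\rfloor$. Every site that is not rich is within distance $2m$ of a tile that contains no domino. Tiles have this property independently, with a probability that tends to $0$ as $m\to\infty$. By counting paths of tiles, we can fix $m$ so that all connected components of non-rich sites are almost surely finite.

Take a cube $\Lambda$, and add to it all these components that meet or touch it. Let $\Sigma$ be the outer vertex boundary of the resulting finite connected set, as seen from infinity. Then $\Sigma$ consists of rich sites and separates $\Lambda$ from infinity. It is also connected when diagonal steps are allowed; see \cite{Tim13}.

Now let $F$ be finite, and consider two infinite self-avoiding paths in $G'\setminus F$. Choose $\Lambda$ to contain their starting points and every site within $G'$-distance $6$ of $F$. Along either path, consecutive cubes $K(x)$ intersect. Their union is thus infinite and connected, so it meets $\Sigma$. Hence each path comes within $H$-distance $6$ of $\Sigma$. Consecutive sites of $\Sigma$ are within $H$-distance $5$. It follows that the two paths lie in the same component of $G'\setminus F$.
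\end{proof}

\begin{proof}[Proof of Theorem \ref{space}]
By Lemma \ref{fractional} and Theorem \ref{bks}(i), the graph $G$ has an equivariant fractional matching whose support $G'$ contains $H$. By Lemma \ref{ends} and Theorem \ref{bks}(ii), $G'$ contains an equivariant perfect matching. This matching is oriented and satisfies $Z\le R(0)+1$. The theorem follows from \eqref{tail}.
\end{proof}

\section*{Open Problems}

\begin{enumerate}
\item For $d=2$, suppose that only the first coordinate is required not to decrease. Can the tail in Proposition \ref{unoriented} still be achieved?
\item Our rules come from compactness arguments. Is there an explicit rule with the same tails, in which each partner is determined by a finite random window of coin-flips, as in Meshalkin's matching?
\end{enumerate}

\end{document}
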